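\documentclass[draftclsnofoot,onecolumn,12pt]{IEEEtran}

\usepackage{cite}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\d}{\textnormal{d}}
\def\peq#1{\stackrel{\text{\scriptsize(#1)}}{=}}

\begin{document}
\title{A Short Proof of the Decoding Formula for Successive Interference Cancellation in Poisson Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Zhang and Haenggi on successive
interference cancellation (SIC) in Poisson networks with power-law path loss and
arbitrary fading. The theorem concerns the probability that the $k$-th strongest
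signal exceeds $\theta$ times the sum of all weaker signals. It gives a closed
form that is exact for $\theta\geq1$ and is an upper bound for $\theta<1$.
By the memoryless property, we write this probability, for every $k$ and $\theta$,
as a moment of the minimum of two quantities in the network \emph{before} any
cancellation. Both parts of the theorem then follow by comparing the two
quantities and evaluating gamma integrals. The proof uses no Palm calculus,
counting of decodable sets, $k$-fold integral or Laplace inversion.
It also shows that the bound is strict for every $\theta<1$, and it extends
directly to noisy networks.
\end{abstract}

\section{Introduction}

A receiver that performs successive interference cancellation (SIC) decodes the
strongest signal, subtracts it, and repeats. Its $k$-th step succeeds when the
$k$-th strongest signal is large enough relative to the sum of the weaker ones.
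In a random network these two quantities are dependent, and both are defined
through an ordering of infinitely many users. Nevertheless, Zhang and Haenggi
\cite[Thm.~1]{ZH14} found that in a Poisson network the success probability of
this step has a closed form whenever the decoding threshold is at least one,
and that the same expression is an upper bound for smaller thresholds.

This paper proves their theorem, for the full range of parameters, by one
conditioning and one moment calculation.

\subsection{Successive Interference Cancellation and Related Work}

SIC goes back to \cite{Cover72}. An early analysis for randomly placed users
\cite{Weber07} modeled it by removing the interferers close to the receiver.
The analysis in \cite{ZH14} instead orders the users by received power, and its
Thm.~1 underlies the bounds on throughput and cellular coverage that are
tightest there for thresholds of at least one. The case $k=1$ with Rayleigh
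fading had appeared in \cite{Dhillon12}. The proof in \cite{ZH14} attaches
artificial fading to the users, counts the sets of $k$ users that can be decoded
against the rest of the network, computes the mean count by Palm calculus, and
takes the resulting $k$-fold integral from a table.

Later work placed the theorem in a wider theory. B{\l}aszczyszyn and Keeler
\cite{BK15} generalized it through the factorial moment measures and the joint
order statistics of the normalized received powers. In \cite{KB14}, they
identified these powers with a two-parameter Poisson--Dirichlet process and
related the theorem to a Laplace transform of Pitman and Yor
\cite[Prop.~11]{PY97}. These approaches yield much more than the theorem, and
they need correspondingly more machinery.

The ingredients of our proof have precedents. The Poisson description of the
points beyond the $k$-th is standard \cite[Lemma~24]{PY97}. The closest result to
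our first step is that of Ipsen and Maller \cite[Sec.~5]{IM18}, who show that
deleting the $k$ largest jumps of a stable subordinator changes the law of the
normalized jumps by a density, which in our notation is $\xi_1^{k\beta}/k!$.
Our identity \eqref{equ:min} can also be assembled from that result and the
independence of the ratios of consecutive jumps \cite[Prop.~8]{PY97}; here it is
obtained directly. Our second step is the classical calculation of the negative
moments of a stable law; see, \emph{e.g.,} \cite[Eq.~(2.n)]{PPY92}. Such a moment
also governs the tail of the signal-to-interference ratio (SIR) in cellular
networks \cite{GH16}. The contribution of this paper is the short route from
these ideas to the whole theorem. We have not found that route in the literature,
and none of the results above is assumed in it.

\subsection{Contributions and Organization}

The contributions are as follows:
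\begin{itemize}
\item We express the success probability of the $k$-th step as a single moment
that involves only the strongest and the total received power. The equality and
the inequality of \cite[Thm.~1]{ZH14} are both read off from this expression
(Section~\ref{subsec:main}).
\item We show that the range $\theta\geq1$ of the equality cannot be enlarged for
any $k$ (Section~\ref{subsec:cor}).
\item We show that the same proof accommodates noise (Section~\ref{sec:noise}).
\end{itemize}

Section~\ref{sec:model} describes the model, and Section~\ref{sec:PLPF} reduces it
to a point process on the half-line. Section~\ref{sec:main} contains the theorem
and its proof; the proof depends only on Def.~\ref{def:SPLPF} and
Fact~\ref{fact:poisson}. Section~\ref{sec:noise} treats noise, and
Section~\ref{sec:conclu} concludes.

\section{System Model and Metrics\label{sec:model}}

\subsection{The Network}

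We use the model of \cite{ZH14}, with the receiver at the origin of $\R^d$ and
path loss exponent $\alpha$.

\begin{definition}
In a \emph{power-law Poisson network with fading (PPNF)}, the users form a Poisson
point process (PPP) $\Phi\subset\R^d$ with density $a\|x\|^b$, where $a>0$ and
$\beta\triangleq(d+b)/\alpha\in(0,1)$. The power received from $x\in\Phi$ is
$h_x\|x\|^{-\alpha}$, where the $h_x$ are iid positive marks with
$\E[h^\beta]<\infty$.
\end{definition}

\subsection{SIC Model and Metrics}

Let $\xi_1<\xi_2<\cdots$ be the reciprocals of the received powers, and let
\begin{equation*}
I_k\triangleq\sum_{j>k}\xi_j^{-1},\qquad I\triangleq I_0 .
\end{equation*}
Thus $I$ is the total received power, and $I_k$ is the interference seen by the
$k$-th strongest user once the stronger users are canceled. For an SIR threshold
$\theta>0$, the metric of interest is
\begin{equation*}
q_k(\theta)\triangleq\P(\xi_k^{-1}>\theta I_k),\qquad k=1,2,\ldots
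\end{equation*}

\section{The Path Loss Process with Fading\label{sec:PLPF}}

The set $\{\xi_i\}$ is called the path loss process with fading (PLPF)
\cite{Haenggi08,ZH14}. Its law is well known.

\begin{lemma}\label{lem:map}
The PLPF of a PPNF is a PPP on $\R^+$ with intensity measure
$\Lambda([0,r])=\bar a r^\beta$, for a constant $\bar a\in(0,\infty)$.
\end{lemma}
\begin{IEEEproof}
See App.~\ref{app:map}.
\end{IEEEproof}

Multiplying every $\xi_i$ by $\bar a^{1/\beta}$ makes the constant equal to one
and leaves the event $\{\xi_k^{-1}>\theta I_k\}$ unchanged. It therefore suffices
to study the following process, which is the setting of \cite[Thm.~1]{ZH14}.

\begin{definition}\label{def:SPLPF}
For $\beta\in(0,1)$, the \emph{standard PLPF} $\Xi_\beta=\{\xi_i\}$ is the PPP on
$\R^+$ with $\Lambda([0,r])=r^\beta$, listed in increasing order.
\end{definition}

We need two textbook properties of the PPP, the interval theorem and Campbell's
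theorem \cite[Chs.~3 and~4]{Kingman}. Throughout, $\d(r^p)$ stands for
$pr^{p-1}\d r$.

\begin{fact}\label{fact:poisson}
For $\Xi_\beta$, the following hold.
\begin{enumerate}
\item[(i)] $\xi_j^\beta=E_1+\cdots+E_j$, where the $E_i$ are iid exponential with
unit mean. In particular,
\begin{equation}\label{equ:erlang}
\P(\xi_1>r)=e^{-r^\beta},\qquad
\P(\xi_k\in\d r)=e^{-r^\beta}\,\frac{\d(r^{k\beta})}{k!}.
\end{equation}
\item[(ii)] For measurable $f\geq0$,
$\E\big[e^{-\sum_i f(\xi_i)}\big]
=\exp\big(-\int_0^\infty(1-e^{-f(r)})\,\d(r^\beta)\big)$.
\end{enumerate}
\end{fact}

\section{The Probability of Decoding the $k$-th Strongest User\label{sec:main}}

\subsection{The Closed-form Expression\label{subsec:main}}

\begin{theorem}[Zhang and Haenggi]\label{thm:main}
For all $\beta\in(0,1)$, $k\geq1$ and $\theta>0$,
\begin{equation}\label{equ:main}
\P(\xi_k^{-1}>\theta I_k)\leq
\frac{1}{\theta^{k\beta}\,\Gamma(1+k\beta)\,\Gamma(1-\beta)^k},
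\end{equation}
and equality holds if $\theta\geq1$.
\end{theorem}

The idea is that the network beyond a $k$-th point at $r$ looks like a whole
network conditioned to have no point before $r$. The probability of that
condition is $e^{-r^\beta}$, which is already a factor of the density of $\xi_k$.
Hence the conditioning cancels.

\begin{IEEEproof}
Given $\xi_k=r$, the sequence $(\xi_{k+j}^\beta)_{j\geq1}$ is distributed as
$(r^\beta+E_1+\cdots+E_j)_{j\geq1}$, by Fact~\ref{fact:poisson}(i). Given
$\xi_1>r$, the sequence $(\xi_j^\beta)_{j\geq1}$ has this same distribution,
because $E_1$ is memoryless. So $I_k$ given $\xi_k=r$ has the law of $I$ given
$\xi_1>r$, and
\begin{align}
\P(\xi_k^{-1}>\theta I_k)
&=\int_0^\infty\P\Big(r<\frac1{\theta I}\,\Big|\,\xi_1>r\Big)\,\P(\xi_k\in\d r)
\notag\\
&\peq{a}\frac1{k!}\int_0^\infty
\P\Big(r<\frac1{\theta I},\ r<\xi_1\Big)\,\d(r^{k\beta})
\peq{b}\frac1{k!}\,\E\Big[\min\Big\{\frac1{\theta I},\,\xi_1\Big\}^{k\beta}\Big],
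\label{equ:min}
\end{align}
where (a) is \eqref{equ:erlang} and (b) is Tonelli's theorem. The minimum is at
most $1/(\theta I)$, and it equals $1/(\theta I)$ if $\theta\geq1$, since
$I\geq\xi_1^{-1}$. Thus the probability is at most
$\theta^{-k\beta}\,\E[I^{-k\beta}]/k!$, with equality if $\theta\geq1$.

It remains to compute the moment. By Fact~\ref{fact:poisson}(ii),
$\E[e^{-sI}]=e^{-\Gamma(1-\beta)s^\beta}$ for $s>0$, because
\begin{equation*}
\int_0^\infty(1-e^{-s/r})\,\d(r^\beta)
=\int_0^\infty\!\!\int_0^{s/r}e^{-t}\,\d t\,\d(r^\beta)
=\int_0^\infty(s/t)^\beta e^{-t}\,\d t=\Gamma(1-\beta)s^\beta .
\end{equation*}
Therefore, by Tonelli's theorem and the substitution $u=\Gamma(1-\beta)s^\beta$,
\begin{equation}\label{equ:moment}
\Gamma(1+k\beta)\,\E[I^{-k\beta}]
=\E\int_0^\infty e^{-sI}\,\d(s^{k\beta})
=\int_0^\infty e^{-\Gamma(1-\beta)s^\beta}\,\d(s^{k\beta})
=\frac{k!}{\Gamma(1-\beta)^k},
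\end{equation}
which gives \eqref{equ:main} and the case of equality.
\end{IEEEproof}

\subsection{The Range of Equality\label{subsec:cor}}

Since \eqref{equ:min} is exact for every $\theta>0$, it also identifies what is
lost in \eqref{equ:main} when $\theta<1$.

\begin{corollary}\label{cor:strict}
For $\theta<1$ and every $k\geq1$, the inequality \eqref{equ:main} is strict.
\end{corollary}
\begin{IEEEproof}
By \eqref{equ:min} and \eqref{equ:moment}, the right side of \eqref{equ:main}
exceeds the left side by
\begin{equation*}
\frac1{k!}\,\E\Big[\max\big\{(\theta I)^{-k\beta}-\xi_1^{k\beta},\,0\big\}\Big].
\end{equation*}
The integrand is positive when $\xi_1^{-1}>\theta I$. As $I=\xi_1^{-1}+I_1$, this
event has probability $q_1(\theta/(1-\theta))$. That probability is positive,
because $q_1$ is nonincreasing and, by Thm.~\ref{thm:main}, positive on
$[1,\infty)$.
\end{IEEEproof}

\subsection{Comparison of the Proofs}

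Table~\ref{tab:compare} lists the steps in each route to Thm.~\ref{thm:main}.
The original proof can be shortened by replacing its artificial fading and its
$k$-fold integral with the moment \eqref{equ:moment}. It then still needs a lemma
on the uniqueness of the decodable $k$-set, and the Palm formula for $k$-tuples
of points. In the present proof, one conditioning on $\xi_k$ replaces both.
The index $k$ enters only as an exponent, and the threshold $\theta=1$ comes from
the fact that a sum of positive terms is at least its first term.

\begin{table}[ht]
\centering
\caption{Routes to Thm.~\ref{thm:main}\label{tab:compare}}
\begin{tabular}{|p{0.24\linewidth}|p{0.68\linewidth}|}
\hline
Route & Steps \\
\hline
Counting decodable sets \cite{ZH14} &
Artificial fading and fading invariance; uniqueness of the decodable $k$-set;
Slivnyak's theorem and factorial moment measures; Laplace transform of $I$;
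a tabulated $k$-fold integral. \\
\hline
Order statistics \cite{BK15} &
Factorial moment measures of the normalized powers; joint density of the $k$
largest; integration over the decoding region. \\
\hline
Transform inversion, starting from \cite{PY97,KB14} &
Conditioning on $\xi_k$; Laplace transform of $\xi_kI_k$; inversion on $[0,1]$;
a further argument for $\theta<1$. \\
\hline
This paper &
Conditioning on $\xi_k$; one moment of $I$. \\
\hline
\end{tabular}
\end{table}

\section{The Effect of Noise\label{sec:noise}}

Noise destroys scale invariance, so we return to the intensity measure
$\bar ar^\beta$ of Lemma~\ref{lem:map}. The conditioning in \eqref{equ:min} does
not use scale invariance, and the proof carries over. It yields a noise factor
that was found by other means in \cite{BK15}.

\begin{proposition}\label{prop:noise}
In a PPNF with noise power $W\geq0$, for all $k\geq1$ and $\theta>0$,
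\begin{equation*}
\P\big(\xi_k^{-1}>\theta(I_k+W)\big)\leq
\frac{1}{\theta^{k\beta}\,\Gamma(1+k\beta)\,\Gamma(1-\beta)^k}
\int_0^\infty\frac{u^{k-1}}{(k-1)!}\,e^{-u-wu^{1/\beta}}\,\d u,
\end{equation*}
where $w=W(\bar a\,\Gamma(1-\beta))^{-1/\beta}$. Equality holds if $\theta\geq1$.
\end{proposition}
\begin{IEEEproof}
See App.~\ref{app:noise}.
\end{IEEEproof}

\section{Conclusions\label{sec:conclu}}

In a Poisson network, the success probability of the $k$-th step of SIC is a
moment of $\min\{1/(\theta I),\xi_1\}$, a quantity that involves no cancellation.
For $\theta\geq1$ the minimum is always its first argument, and a negative moment
of the total received power gives the formula of Zhang and Haenggi. For
$\theta<1$, dropping the second argument gives their upper bound, which is then
strict.

\appendices

\section{Proof of Lemma~\ref{lem:map}\label{app:map}}

\begin{IEEEproof}
The pairs $(x,h_x)$ form a PPP. By the mapping theorem \cite[Ch.~2]{Kingman}, so
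do their images $\|x\|^\alpha/h_x$, provided that the image measure is locally
finite and has no atoms. With $c_d$ the volume of the unit ball in $\R^d$, this
measure is
\begin{equation*}
\Lambda([0,r])=\E\int_0^{(rh)^{1/\alpha}}a\,d\,c_d\,\rho^{d+b-1}\,\d\rho
=\frac{a\,d\,c_d\,\E[h^\beta]}{d+b}\,r^\beta ,
\end{equation*}
which has both properties and is of the stated form.
\end{IEEEproof}

\section{Proof of Prop.~\ref{prop:noise}\label{app:noise}}

\begin{IEEEproof}
Multiplying every $\xi_i$ by $\bar a^{1/\beta}$ gives $\Xi_\beta$ with noise power
$V=W\bar a^{-1/\beta}$. The derivation of \eqref{equ:min}, with $I_k+V$ and $I+V$
in place of $I_k$ and $I$, shows that the probability equals
\begin{equation*}
\frac1{k!}\,\E\Big[\min\Big\{\frac1{\theta(I+V)},\,\xi_1\Big\}^{k\beta}\Big]
\leq\frac{\theta^{-k\beta}}{k!}\,\E\big[(I+V)^{-k\beta}\big],
\end{equation*}
with equality for $\theta\geq1$ because $I+V\geq\xi_1^{-1}$. As in
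\eqref{equ:moment},
\begin{equation*}
\Gamma(1+k\beta)\,\E\big[(I+V)^{-k\beta}\big]
=\int_0^\infty e^{-sV-\Gamma(1-\beta)s^\beta}\,\d(s^{k\beta}),
\end{equation*}
and the substitution $u=\Gamma(1-\beta)s^\beta$ gives the result.
\end{IEEEproof}

\end{document}
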